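\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\cK{\mathcal{K}}
\def\fc{\mathfrak{c}}
\def\tr{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\title{The Fej\'er--Riesz theorem with coefficients in a $C^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The operator Fej\'er--Riesz theorem factors a nonnegative trigonometric polynomial as a hermitian square. We ask whether the factor can be found in a given unital $C^*$-algebra $A$ containing the coefficients. This is known to be possible for strictly positive polynomials. For separable $A$ we settle the nonnegative case: the theorem holds over $A$ if and only if $A$ is the sum of its center and a $c_0$-direct sum of matrix algebras. Over any other separable algebra, some nonnegative polynomial of degree one is not even a sum of hermitian squares. We also show that Ando's theorem on the numerical radius, whose strict form was proved for all $C^*$-algebras by Farenick, Kavruk and Paulsen, fails in the unitized compact operators and in every separable unital algebra which is not of type~I.
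\end{abstract}

\maketitle

\section{Introduction}

A trigonometric polynomial of degree at most $d$ over a unital $C^*$-algebra $A$ is an element $p=\sum_{|k|\le d}p_kz^k$ of $A[z,z^{-1}]$. It is \emph{nonnegative} if $p(z)\ge 0$ for all $z$ in the unit circle $\T$, and \emph{strictly positive} if $p-\epsilon$ is nonnegative for some $\epsilon>0$. The ring $A[z,z^{-1}]$ has an involution, $p^\sharp(z)=p(1/\bar z)^*$. We call $p$ a \emph{sum of squares} if $p=q^\sharp q=\sum_i q_i^\sharp q_i$ for some column $q\in A[z]^N$. A theorem of Rosenblum (\cite{ros}; see also \cite{dr}) says that if $A=B(H)$, then every nonnegative $p$ is a single square $q^\sharp q$, with $q\in A[z]$ of degree at most $d$.

In degree one this is closely related to Ando's theorem \cite{ando}. An operator $x$ has numerical radius $w(x)\le 1/2$ exactly when $1+xz+x^*z^{-1}$ is nonnegative, and Ando proved that this happens if and only if there is an operator $a$ such that
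\begin{equation}\label{ando}
\begin{bmatrix}a&x\\ x^*&1-a\end{bmatrix}\ge 0.
\end{equation}
Farenick, Kavruk and Paulsen raised the question of whether $B(H)$ may be replaced by an arbitrary unital $C^*$-algebra, and showed that it may when $w(x)<1/2$ (\cite[Theorem 1.1]{fkp}). Likewise, a strictly positive polynomial over any $A$ is a square (Lemma \ref{lem:strict}). Recent extensions of the Fej\'er--Riesz theorem to other groups \cite{klm,jklm} also use strict positivity. To our knowledge, it has not been determined which $C^*$-algebras satisfy the theorem without that hypothesis. Here we answer this for separable algebras, and more generally for those of density character less than the cardinality $\fc$ of the continuum. We write $Z(A)$ for the center of $A$. Theorem \ref{thm:main} contains the following.

\begin{thm}\label{intro:main}
Let $A$ be a unital $C^*$-algebra of density less than $\fc$. The following are equivalent.
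\begin{itemize}
\item[i)] Every nonnegative trigonometric polynomial over $A$ of degree at most $d$ equals $q^\sharp q$ for some $q\in A[z]$ of degree at most $d$.
\item[ii)] Every nonnegative trigonometric polynomial over $A$ of degree at most one is a sum of squares.
\item[iii)] $A=Z(A)+I$, where $I$ is a closed ideal isomorphic to a $c_0$-direct sum of matrix algebras.
\end{itemize}
\end{thm}

Thus the Fej\'er--Riesz theorem fails over $C([0,1],M_2)$, over the unitization $\cK^+$ of the compact operators, and over every separable, simple, unital algebra of infinite dimension. Allowing more squares or higher degrees does not help. The bound on the density is sharp, since $\ell^\infty(\N,M_2)$ satisfies i) but not iii).

We say that \emph{Ando's theorem holds in $A$} if for each $x\in A$ with $w(x)\le 1/2$ there is $a\in A$ satisfying \eqref{ando}. The next result, proved in Theorem \ref{thm:ando}, shows that the strict inequality in \cite{fkp} cannot be removed.

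\begin{thm}\label{intro:ando}
Ando's theorem fails in $\cK^+$. If $A$ is unital, infinite dimensional and of density less than $\fc$, then it fails in $M_4(A)$, and it fails in $A$ itself when $A$ is not of type~I.
\end{thm}

For algebras of matrix valued functions no cardinality assumption is needed. A compact Hausdorff space is an \emph{$F$-space} if disjoint cozero sets in it have disjoint closures. In Theorem \ref{thm:fspace} we obtain the following.

\begin{thm}\label{intro:fspace}
Let $X$ be a compact Hausdorff space and $n\ge 2$. Every nonnegative trigonometric polynomial over $C(X,M_n)$ is a sum of squares if and only if $X$ is an $F$-space.
\end{thm}

The negative results rest on one mechanism. For $0<r<1$, the polynomials $z-r$ and $1-rz$ have the same modulus on $\T$, so a factor of $|z-r|^2$ may have its zero on either side of the circle. An arbitrarily small coupling to a kernel vector forces one of the two choices. We prescribe infinitely many such choices independently, and show that any factor must record them all in a single element of $A$ (Theorem \ref{thm:obstruction}). That the outer factor may jump when a parameter varies is familiar from linear-quadratic control \cite{tren}. What we need is that no choice of factors avoids the jump.

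Two things are left undecided. We do not classify the algebras of density at least $\fc$ which satisfy i), and we do not determine exactly in which separable type~I algebras Ando's theorem holds.

The material is arranged as follows. Section \ref{sec:outer} constructs outer factors of strictly positive polynomials and proves that they are continuous at scalar polynomials (Lemma \ref{lem:cont}). Section \ref{sec:positive} uses this to factor nonnegative polynomials over the algebras in iii) (Proposition \ref{prop:positive}). Section \ref{sec:obstruction} is concerned with the polynomials that cannot be factored. Theorem \ref{intro:main} is proved in Section \ref{sec:main}, along with a consequence for group algebras (Corollary \ref{coro:group}). Theorems \ref{intro:ando} and \ref{intro:fspace} are proved in Sections \ref{sec:ando} and \ref{sec:fspace}.

\section{Outer factors of strictly positive polynomials}\label{sec:outer}

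For a trigonometric polynomial $p$, put $\|p\|=\max_{z\in\T}\|p(z)\|$. Let $p$ have degree at most $d$. An \emph{outer factor} of $p$ is a polynomial $q\in A[z]$ of degree at most $d$ such that
\[
q^\sharp q=p,\qquad q(0)\ge 0,\qquad q(z)\text{ is invertible for }|z|\le 1.
\]
Unital $*$-homomorphisms send outer factors to outer factors, and $\|q\|^2=\|p\|$.

The following lemma is a standard instance of Wiener--Hopf factorization (see \cite{gl}). We include the Toeplitz operator argument, to make clear that it stays inside $A$.

\begin{lem}\label{lem:strict}
Every strictly positive trigonometric polynomial over $A$ has an outer factor.
\end{lem}
\begin{proof}
Let $\epsilon\le p(z)\le M$ on $\T$. The Toeplitz matrix $T=(p_{i-j})_{i,j\ge 0}$ is an adjointable operator on the Hilbert module $\ell^2(A)$, and $\epsilon\le T\le M$. Let $\delta_0$ be the first basis vector and
\[
(g_j)_{j\ge0}=T^{-1}\delta_0=M^{-1}\sum_{k\ge 0}(1-T/M)^k\delta_0.
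\]
The $k$-th term is supported in $[0,kd]$ and has norm at most $(1-\epsilon/M)^k$. Hence $g(z)=\sum_j g_jz^j$ is holomorphic near the closed unit disc. Moreover $g_0=\langle\delta_0,T^{-1}\delta_0\rangle\ge 1/M$.

The equation $T(g_j)=\delta_0$ says that $pg=h^\sharp$ on $\T$, for some $h\in A[z]$ of degree at most $d$ with $h(0)=1$. So $(hg)^*=g^*pg$ is selfadjoint on $\T$. Since $hg$ is holomorphic, it is the constant $g_0$. Now $1-gg_0^{-1}h$ is a continuous family of idempotents on the closed disc which vanishes at $0$, and therefore everywhere. Thus $g(z)$ is invertible for $|z|\le1$, and $q=g_0^{-1/2}h=g_0^{1/2}g^{-1}$ is an outer factor.
\end{proof}

Let $s\ne0$ be a nonnegative scalar trigonometric polynomial. By the classical Fej\'er--Riesz theorem, $s=o_s^\sharp o_s$ for a polynomial $o_s\in\C[z]$ with $o_s(0)>0$ and no zeros in the open disc. Put $o_0=0$.

Continuity of spectral factorization for matrices of a fixed size is studied in \cite{bar}. We need a statement which is uniform in the algebra of coefficients.

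\begin{lem}\label{lem:cont}
Let $B_n$ $(n\ge1)$ be unital $C^*$-algebras, and let $p_n$ be a trigonometric polynomial over $B_n$ of degree at most $d$, with an outer factor $q_n$. If $\|p_n-s\|\to0$ for a nonnegative scalar polynomial $s$, then $\|q_n-o_s\|\to0$.
\end{lem}
\begin{proof}
This is clear if $s=0$, so assume that $s\neq 0$. The sequence $(q_n)$ defines a polynomial $q$ over $B=\prod_nB_n/\bigoplus_nB_n$, with $q^\sharp q=s$ and $q(0)\ge0$. We have to show that $q=o_s$.

Choose $0<\rho<1$ so that $s$ has no zeros on the circle $|z|=\rho$. For large $n$, the functions
\[
q_n^{-1}=p_n^{-1}q_n^\sharp
\]
are uniformly bounded on that circle. By the maximum principle they are uniformly bounded inside it. Since $\rho$ can be taken arbitrarily close to $1$, the element $q(z)$ is invertible in $B$ for all $|z|<1$.

Consider the rational function $\Theta=q/o_s$; it satisfies $\Theta^\sharp\Theta=1$. It has no poles in the open disc. It has none on $\T$, where it is bounded. Furthermore $\Theta^\sharp=\Theta^{-1}$ is holomorphic in the open disc, so $\Theta$ has no poles in $1<|z|\le\infty$. Hence $\Theta$ is the constant $q(0)/o_s(0)$. This is a positive element with square $1$, so $\Theta=1$.
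\end{proof}

\section{Factoring nonnegative polynomials}\label{sec:positive}

\begin{prop}\label{prop:positive}
Let $A=Z(A)+I$ be a unital $C^*$-algebra, where $I$ is a closed ideal isomorphic to a $c_0$-direct sum of matrix algebras. Let $p$ be a nonnegative trigonometric polynomial over $A$ of degree at most $d$. Then $p=q^\sharp q$ for some $q\in A[z]$ of degree at most $d$.
\end{prop}
\begin{proof}
An irreducible representation $\pi$ of $A$ is either a character or the projection onto one of the summands of $I$. We identify equivalent representations. Let $s_\pi$ be the normalized trace of $\pi(p)$, which is a nonnegative scalar polynomial. Write $p=p'+p''$, where $p'$ has central coefficients and $p''$ has coefficients in $I$. Then $\|\pi(p)-s_\pi\|\le2\|\pi(p'')\|$. Hence for each $\delta>0$,
\begin{equation}\label{finite}
\|\pi(p)-s_\pi\|\ge\delta\quad\text{for only finitely many }\pi.
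\end{equation}
In particular the set $\Sigma=\{\pi:\pi(p)\ne s_\pi\}$ is countable.

By Lemma \ref{lem:strict}, $p+\epsilon$ has an outer factor for every $\epsilon>0$. A diagonal argument gives $\epsilon_n\to0$ and outer factors $q_n$ of $p+\epsilon_n$ such that $\pi(q_n)$ converges for each $\pi\in\Sigma$. It suffices to prove that $(q_n)$ is a Cauchy sequence.

If it is not, there are $\eta>0$, indices $k_n,l_n\to\infty$ and irreducible representations $\pi_n$ with
\[
\|\pi_n(q_{k_n})-\pi_n(q_{l_n})\|\ge\eta.
\]
No element of $\Sigma$ can occur infinitely often among the $\pi_n$. So $\|\pi_n(p)-s_{\pi_n}\|\to0$, by \eqref{finite}. Passing to a subsequence, we may assume that $s_{\pi_n}$ converges to some $s$. By Lemma \ref{lem:cont}, both $\|\pi_n(q_{k_n})-o_s\|$ and $\|\pi_n(q_{l_n})-o_s\|$ tend to zero. This is a contradiction.
\end{proof}

\begin{rem}\label{rem:corona}
The conclusion also holds for $A=\prod_nB_n/\bigoplus_nB_n$, whatever the unital algebras $B_n$. Lift $p$ to a bounded sequence of polynomials $p_n=p_n^\sharp$ of degree at most $d$. These are equicontinuous on $\T$, so $p_n+\epsilon_n$ is strictly positive for suitable $\epsilon_n\to0$, and Lemma \ref{lem:strict} applies. Thus the obstructions below disappear when $A$ is replaced by its sequence algebra.
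\end{rem}

\section{Polynomials which are not sums of squares}\label{sec:obstruction}

We begin with a formula which tells on which side of the circle a factor vanishes.

\begin{lem}\label{lem:side}
Let $0<r<1$, $c\in A$ and $v\in A[z]^N$. Assume that $v^\sharp v=(z^{-1}-r)(z-r)c$, and put
\[
E=(r^{-1}-r)^{-1}\,v(1/r)^*\,v'(r).
\]
If $v(r)=0$ then $E=c$. If $v(1/r)=0$ then $E=0$.
\end{lem}
\begin{proof}
The second assertion is clear. For the first, differentiate the identity at $z=r$ to get
\[
(v^\sharp)'(r)v(r)+v(1/r)^*v'(r)=(r^{-1}-r)c.\qedhere
\]
\end{proof}

For $e\in A$ with $0\le e\le1$, put
\[
X_e=\{x\in A: ex=x,\ xe=0\}.
\]
Observe that $xy=0$ and $ex^*=0$ for all $x,y\in X_e$. A \emph{fan} in $A$ consists of such an element $e$ and nonzero elements $y_1,y_2,\ldots\in X_e$ with $y_i^*y_j=0$ for $i\ne j$.

Given a fan, we may assume that $\|y_j\|=1$. Choose continuous functions $f_1,f_2:[0,1]\to[0,1]$ with $f_1(0)=0$, $f_1f_2=f_2$ and $f_2(1)=1$. Set $g_j=f_1(y_jy_j^*)$ and $x_j=2^{-j}f_2(y_jy_j^*)y_j$. Then the $g_j$ are pairwise orthogonal positive contractions, and
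\begin{equation}\label{fan}
0\ne x_j\in X_e,\qquad \|x_j\|\le2^{-j},\qquad g_jx_j=x_j,\qquad eg_j=g_j.
\end{equation}
For any elements as in \eqref{fan}, put
\[
x=\sum_jx_j,\qquad h=\tfrac12+\sum_j2^{-j-2}g_j,\qquad r_j=\tfrac12+2^{-j-2}.
\]
Then $h$ commutes with $e$, and $hx_j=r_jx_j$. For a set $S$ of positive integers, define
\[
d_j=\begin{cases}z-r_j&\text{if }j\in S,\\ 1-r_jz&\text{if }j\notin S,\end{cases}
\qquad\qquad m=\sum_jd_j^\sharp x_j,
\]
and
\begin{equation}\label{pS}
p_S=e^2(z^{-1}-h)(z-h)+m+m^\sharp+x^*x.
\end{equation}
This is a trigonometric polynomial over $A$ of degree at most one. Finally, choose states $\psi_k$ of $A$ with $\psi_k(x_k^*x_k)>0$, and consider the states
\[
\phi_k(a)=\psi_k(x_k^*ax_k)/\psi_k(x_k^*x_k).
\]
They do not depend on $S$. We write $1_S$ for the characteristic function of $S$.

\begin{thm}\label{thm:obstruction}
Let $B\subset A$ be the $C^*$-subalgebra generated by the elements $x_j$.
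\begin{itemize}
\item[i)] The polynomial $p_S$ is nonnegative.
\item[ii)] Assume that there is $q\in A[z]^N$ such that
\begin{equation}\label{agree}
b^*q^\sharp q\,b'=b^*p_S\,b'\qquad(b,b'\in B).
\end{equation}
Then there is $E_S\in A$ such that $\phi_k(E_S)-1_S(k)\to0$ as $k\to\infty$.
\item[iii)] If $A$ has density less than $\fc$, then for some $S$ no column $q$ satisfies \eqref{agree}. In particular $p_S$ is not a sum of squares.
\end{itemize}
\end{thm}
\begin{proof}
i) Represent $A$ faithfully and unitally on a Hilbert space. Let $P$ be the projection onto the closed span of the ranges of the $x_j$ with $j\in S$. The ranges of the $x_j$ are pairwise orthogonal and consist of eigenvectors of $e$ and $h$. Hence $P$ commutes with $e$ and $h$, and $Px_j=1_S(j)x_j$. Put
\begin{equation}\label{u}
D=P(z-h)+(1-P)(1-hz),\qquad u=De+x.
\end{equation}
We have $D^\sharp D=(z^{-1}-h)(z-h)$, $Dx_j=d_jx_j$ and $D^\sharp x_j=d_j^\sharp x_j$. Therefore $u^\sharp u=p_S$, and $p_S$ is nonnegative.

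ii) Let $K=\{r_j,1/r_j:j\ge1\}\cup\{1/2,2\}$. This is a countable compact set disjoint from $\T$. Fix $k$. The series
\[
\xi_k(z)=x_k^*-\sum_jd_j(z)^{-1}x_jx_k^*
\]
defines a holomorphic function $\C\setminus K\to B$. We have $ux_k^*=xx_k^*$ and $ux_j=d_jx_j$, whence $u\xi_k=0$. It follows from \eqref{agree} that $q\xi_k=0$ on $\T$. Since $\C\setminus K$ is connected, $q\xi_k=0$ on all of it.

Let $\zeta_k$ be the zero of $d_k$. It is an isolated point of $K$, and it is not a zero of any other $d_j$. Taking the residue of $q\xi_k$ at $\zeta_k$ gives $q(\zeta_k)x_kx_k^*=0$, and so $q(\zeta_k)x_k=0$. Thus the column $v=qx_k$ satisfies
\[
v(r_k)=0\ \text{ if }k\in S,\qquad v(1/r_k)=0\ \text{ if }k\notin S.
\]
On the other hand $x_jx_k=0$ for all $j$, so \eqref{pS} and \eqref{agree} give
\[
v^\sharp v=x_k^*p_Sx_k=(z^{-1}-r_k)(z-r_k)x_k^*x_k.
\]
For $0<t<1$, put $E(t)=(t^{-1}-t)^{-1}q(1/t)^*q'(t)\in A$. By Lemma \ref{lem:side},
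\[
x_k^*E(r_k)x_k=1_S(k)\,x_k^*x_k,
\]
and hence $\phi_k(E(r_k))=1_S(k)$. The function $E$ is norm continuous and $r_k\to1/2$, so $E_S=E(1/2)$ has the required property.

iii) If the symmetric difference of $S$ and $S'$ is infinite, and both $E_S$ and $E_{S'}$ exist, then $\|E_S-E_{S'}\|\ge1$. There is a family of $\fc$ sets with pairwise infinite symmetric differences. So $E_S$ cannot exist for every $S$.
\end{proof}

The counting in part iii) is the usual way of seeing that an infinite dimensional algebra with a countable separation property is nonseparable; compare \cite{saw}.

\section{The classification theorem}\label{sec:main}

The algebras in the next proposition are closely related to those occurring in the description of compact derivations by Akemann and Wright \cite{aw}. We argue directly.

\begin{prop}\label{prop:nofan}
Let $A$ be a unital $C^*$-algebra which contains no fan. Then $A=Z(A)+I$ for a closed ideal $I$ isomorphic to a $c_0$-direct sum of matrix algebras.
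\end{prop}
\begin{proof}
First we show that each space $X=X_e$ is finite dimensional. Observe that $XAX\subset X$. Hence the closed span $L$ of $XX^*$ is a $C^*$-algebra with $LX\subset X$. If $L$ were infinite dimensional, it would contain pairwise orthogonal nonzero positive elements $l_1,l_2,\ldots$. Since $l_jL\neq0$, we could choose $0\ne y_j\in l_jX$, and these elements would form a fan. Thus $L$ is finite dimensional. As $X^*=X_{1-e}$, so is the span $R$ of $X^*X$.

Write the unit of $L$ as a finite sum $f=\sum_ia_ib_i^*$ with $a_i,b_i\in X$. Then $fx=x$ for all $x\in X$, so $X\subset\sum_ia_iR$ is finite dimensional. Moreover $fAf\subset L$, because $a_i(b_i^*a)a_j\in X$ for $a\in A$. So $fAf$ is finite dimensional too.

Next let $h\in A$ be selfadjoint and $\alpha<\beta$. Choose a continuous function $\chi:\R\to[0,1]$ which is $0$ on $(-\infty,\alpha]$ and $1$ on $[\beta,\infty)$. Then
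\begin{equation}\label{corner}
(h-\beta)_+\,A\,(\alpha-h)_+\subset X_{\chi(h)}.
\end{equation}

Let $\pi:A\to B(H)$ be irreducible with $\dim H>1$. Choose $h$ so that $\pi(h)$ is not scalar. Let $J$ be the open interval between the least and the greatest point of its spectrum, and take $\alpha<\beta$ in $J$. The image under $\pi$ of the left hand side of \eqref{corner} is finite dimensional. It is weakly dense in, and so equal to,
\[
\pi(h-\beta)_+\,B(H)\,\pi(\alpha-h)_+.
\]
Both outer factors are nonzero, so both have finite rank. Letting $\alpha$ and $\beta$ vary, we find that the spectral subspaces of $\pi(h)$ for $(t,\infty)$ and $(-\infty,t)$ are finite dimensional for every $t\in J$. Hence $\dim H<\infty$. This shows that all irreducible representations of $A$ are finite dimensional.

The same argument shows that $\pi(X_{\chi(h)})\ne0$. So $\pi(f)\ne0$ for a projection $f$ such that $fAf$ is finite dimensional. The closed ideal generated by $f$ has finitely many irreducible representations up to equivalence, since they correspond to those of $fAf$. Each of them extends to $A$ and so is finite dimensional. Thus this ideal is finite dimensional, and it is a finite sum of matrix algebras $cA$, with $c$ a central projection. Consequently there are orthogonal central projections $c_i$ such that each $c_iA$ is a matrix algebra, and every irreducible representation of dimension greater than one is equivalent to one of the maps $A\to c_iA$. Let $I$ be the closed span of the ideals $c_iA$, and $\tau_i$ the normalized trace of $c_iA$.

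Let $h\in A$ be selfadjoint and $\delta>0$. Suppose that for infinitely many $i$ the spectrum of $c_ih$ in $c_iA$ has diameter at least $\delta$. Then there are $\alpha<\beta$ such that infinitely many of these spectra meet both $(-\infty,\alpha)$ and $(\beta,\infty)$. By \eqref{corner}, infinitely many of the subspaces $c_iX_{\chi(h)}\subset X_{\chi(h)}$ are nonzero, which is impossible. Therefore
\[
h'=\sum_i\bigl(c_ih-\tau_i(c_ih)c_i\bigr)
\]
converges to an element of $I$. The element $h-h'$ is scalar in every irreducible representation, so it is central.
\end{proof}

\begin{thm}\label{thm:main}
Let $A$ be a unital $C^*$-algebra. Consider conditions {\rm i)}, {\rm ii)} and {\rm iii)} of Theorem \ref{intro:main}, together with the following.
\begin{itemize}
\item[iv)] $A$ contains no fan.
\end{itemize}
Then {\rm iv)}$\Rightarrow${\rm iii)}$\Rightarrow${\rm i)}$\Rightarrow${\rm ii)}. If $A$ has density less than $\fc$, all four conditions are equivalent.
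\end{thm}
\begin{proof}
The first two implications are Propositions \ref{prop:nofan} and \ref{prop:positive}, and the third is trivial. If $A$ has density less than $\fc$, then ii) implies iv) by Theorem \ref{thm:obstruction}.
\end{proof}

\begin{coro}\label{coro:examples}
Let $A$ be unital, of density less than $\fc$. In each of the following cases, some nonnegative polynomial of degree one over $A$ is not a sum of squares.
\begin{itemize}
\item[i)] $A$ has an infinite dimensional irreducible representation.
\item[ii)] $A$ is noncommutative and has no nonzero finite dimensional ideal.
\item[iii)] $A=M_2(B)$ with $B$ infinite dimensional.
\end{itemize}
\end{coro}
\begin{proof}
In the first two cases $A$ is not of the form $Z(A)+I$. In the third, choose pairwise orthogonal nonzero positive elements $b_j\in B$. Then $e=1\otimes e_{11}$ and $y_j=b_j\otimes e_{12}$ form a fan.
\end{proof}

\begin{coro}\label{coro:group}
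Let $G$ be a discrete group with an element of infinite order. Let $A$ be a unital $C^*$-algebra of density less than $\fc$ which does not satisfy condition {\rm iii)} of Theorem \ref{intro:main}. Then some element of the group algebra $A[G]$ is positive in $A\otimes_{\max}C^*(G)$ but is not a sum of hermitian squares in $A[G]$.
\end{coro}
\begin{proof}
Let $z\in G$ have infinite order, and let $p\in A[z,z^{-1}]\subset A[G]$ be nonnegative but not a sum of squares. It is positive in $A\otimes C(\T)$, hence in $A\otimes_{\max}C^*(G)$. Suppose that $p=\sum_iq_i^*q_i$ in $A[G]$. Write $q_i=\sum_ggq_{i,g}$, where $g$ runs over representatives of $G/\langle z\rangle$ and $q_{i,g}\in A[z,z^{-1}]$. Comparing the terms supported in $\langle z\rangle$ gives $p=\sum_{i,g}q_{i,g}^\sharp q_{i,g}$. After multiplying the $q_{i,g}$ by a power of $z$, this contradicts the choice of $p$.
\end{proof}

\section{Ando's theorem in a $C^*$-algebra}\label{sec:ando}

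Suppose that $a,x\in A$ satisfy \eqref{ando}. Let $W_0,W_1\in A^2$ be the columns of the positive square root of that matrix. Then
\begin{equation}\label{gram}
1+xz+x^*z^{-1}=Q^\sharp Q,\qquad Q=W_0+W_1z.
\end{equation}

\begin{thm}\label{thm:ando}
Ando's theorem fails in each of the following unital $C^*$-algebras $A$.
\begin{itemize}
\item[i)] $A=\cK^+$.
\item[ii)] $A$ has density less than $\fc$ and contains a copy of $C_0(Y,M_4)$, for a locally compact Hausdorff space $Y$ which is not discrete.
\end{itemize}
An algebra of density less than $\fc$ is as in {\rm ii)} if it is not of type~I, or if it is $M_4(B)$ with $B$ unital and infinite dimensional.
\end{thm}
\begin{proof}
i) Let $\delta_0,\delta_1,\ldots$ be an orthonormal basis, and $g_j$ the projection onto $\C\delta_j$. Put $e=1-g_0$. For $j\ge1$, let $x_j$ send $\delta_0$ to $2^{-j}\delta_j$ and kill the other basis vectors. Then \eqref{fan} holds, and $\phi_k$ is the vector state of $\delta_k$. The sequence $\phi_k(E)$ converges for every $E\in\cK^+$. Let $S$ be the set of even numbers. By Theorem \ref{thm:obstruction}, the polynomial
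\[
p_S=p_0+p_1z+p_1^*z^{-1}
\]
is nonnegative and is not a sum of squares over $\cK^+$.

Write the polynomial $u$ of \eqref{u} as $u_0+u_1z$, so that $p_0=u_0^*u_0+u_1^*u_1$. The kernel of $u_1=(P-(1-P)h)e$ is $\C\delta_0$, and $u_0\delta_0=x\delta_0\ne0$. Thus $p_0$ is injective. Since $p_0-5/4$ is compact, $p_0$ is invertible. Put $T=p_0^{-1/2}p_1p_0^{-1/2}\in\cK^+$. Then
\[
1+Tz+T^*z^{-1}=p_0^{-1/2}p_S\,p_0^{-1/2}
\]
is nonnegative and is not a sum of squares. So $w(T)\le1/2$, and by \eqref{gram} there is no $a\in\cK^+$ satisfying \eqref{ando} for $T$.

ii) Put $C=C_0(Y,M_2)$. Identify the given subalgebra with $M_2(C)$, and $C$ with its upper left corner. Choose an infinite, relatively compact open set $U\subset Y$, and $g\in C_0(Y)$ with $0\le g\le1$ and $g=1$ on $U$. Choose nonzero $f_j\in C_0(Y)$ supported in pairwise disjoint open subsets of $U$. Then $e=g\otimes e_{11}$ and $y_j=f_j\otimes e_{12}$ form a fan in $C\subset A$. The associated polynomials $p_S$ have coefficients in $C$, and the algebra $B$ of Theorem \ref{thm:obstruction} consists of functions vanishing outside $U$.

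Let $S$ be as in part iii) of that theorem. Write $p=\lambda p_S=p_0+p_1z+p_1^*z^{-1}$, with $\lambda>0$ so small that $p_0\le1$. Consider the bounded function $c=(1-p_0)^{1/2}:Y\to M_2$, and put
\[
T=\begin{bmatrix}p_1&gc\\0&0\end{bmatrix}\in M_2(C),\qquad
V=\begin{bmatrix}gz&0\\-g^2c&0\end{bmatrix}\in M_2(C)[z].
\]
At each point of $Y\times\T$, the matrix $F=1+Tz+T^*z^{-1}$ has lower right block $1$, and the Schur complement of this block is
\[
p'=1+p_1z+p_1^*z^{-1}-g^2c^2=p+(1-g^2)c^2\ge0.
\]
Hence $w(T)\le1/2$. Moreover $V^\sharp FV=g^2p'$ lies in the corner $C[z,z^{-1}]$, and it agrees with $p$ over $U$. If $F=Q^\sharp Q$ with $Q\in A[z]^2$, then $q=\lambda^{-1/2}QV$ satisfies \eqref{agree}, contrary to the choice of $S$. By \eqref{gram}, there is no $a\in A$ satisfying \eqref{ando} for $T$.

It remains to prove the last assertion. An infinite dimensional unital $C^*$-algebra $B$ contains $C(Y)$ for some infinite compact space $Y$, which takes care of $M_4(B)$. If $A$ is not of type~I, then by Glimm's theorem some $C^*$-subalgebra of $A$ maps onto the CAR algebra (\cite[Section 6.7]{ped}). The CAR algebra contains $C_0((0,1],M_4)$, and this cone is projective \cite{lor}. So the inclusion lifts to an embedding of the cone in $A$.
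\end{proof}

\begin{coro}\label{coro:ando}
Let $A$ be a separable unital $C^*$-algebra. Ando's theorem holds in $M_n(A)$ for all $n$ if and only if $A$ is finite dimensional.
\end{coro}
\begin{proof}
Combine Theorem \ref{thm:ando} with Ando's theorem for matrices.
\end{proof}

\section{Polynomials over $C(X,M_n)$}\label{sec:fspace}

We use the following theorem of Seever \cite{see}. If $X$ is a compact $F$-space and $\mathcal F,\mathcal G\subset C(X,\R)$ are nonempty countable sets with $f\le g$ for all $f\in\mathcal F$ and $g\in\mathcal G$, then some $h\in C(X,\R)$ satisfies $f\le h\le g$ for all such $f$ and $g$. By passing to dense subsets, the same holds for separable $\mathcal F$ and $\mathcal G$.

\begin{thm}\label{thm:fspace}
Let $X$ be a compact Hausdorff space and $n\ge2$. The following are equivalent.
\begin{itemize}
\item[i)] Every nonnegative trigonometric polynomial over $C(X,M_n)$ of degree at most $d$ is a sum of $d+1$ squares of polynomials of degree at most $d$.
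\item[ii)] Every nonnegative trigonometric polynomial over $C(X,M_n)$ of degree at most one is a sum of squares.
\item[iii)] $X$ is an $F$-space.
\end{itemize}
\end{thm}
\begin{proof}
It is clear that i) implies ii). Assume ii), and let $a,b\in C(X)$ be nonnegative with $ab=0$. Put $r=1/2$ and
\begin{equation}\label{twobytwo}
p=\begin{bmatrix}(z^{-1}-r)(z-r)&(z^{-1}-r)a+(1-rz^{-1})b\\ (z-r)a+(1-rz)b&a^2+b^2\end{bmatrix},
\end{equation}
padded with zeros to size $n$. Where $b=0$, the matrix \eqref{twobytwo} is $u^\sharp u$ for the row $u=(z-r,a)$. Where $a=0$, it is $u^\sharp u$ for $u=(1-rz,b)$. So $p$ is nonnegative, and $p=q^\sharp q$ for a rectangular matrix $q$ over $C(X)[z]$. Let $v_1$ and $v_2$ be the first two columns of $q$.

At each point of $X\times\T$, the matrix $q$ kills the kernel of $p$. Hence $av_1=(z-r)v_2$ where $a\ne0$, and $bv_1=(1-rz)v_2$ where $b\ne0$. Thus $v_1(r)=0$ on the first of these sets and $v_1(1/r)=0$ on the second. By Lemma \ref{lem:side}, the continuous function $(r^{-1}-r)^{-1}v_1(1/r)^*v_1'(r)$ equals $1$ on the first set and $0$ on the second. So their closures are disjoint, which proves iii).

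Now assume iii), and let $p$ be nonnegative of degree at most $d$. Let $V$ be the real vector space of hermitian matrices $(T_{ij})_{0\le i,j\le d}$ with blocks in $M_n$. Let $V_0\subset V$ be the subspace of block Toeplitz matrices; it contains the identity. For each $y\in X$, the matrix Fej\'er--Riesz theorem gives a positive $Q_y\in V$ such that
\begin{equation}\label{sums}
\sum_{j-i=k}(Q_y)_{ij}=p_k(y)\qquad(|k|\le d).
\end{equation}
For $T\in V_0$, the number $\tr(TQ_y)$ is a linear function of the left hand sides of \eqref{sums}. So $\Lambda(T)(y)=\tr(TQ_y)$ defines a positive linear map $\Lambda:V_0\to C(X,\R)$.

We extend $\Lambda$ to $V$ one dimension at a time, as in the proof of the Hahn--Banach theorem. Suppose that it has been extended to a positive map on $W\supset V_0$, and let $T\in V\setminus W$. The sets
\[
\{\Lambda(T'):T'\in W,\ T'\le T\}\quad\text{and}\quad\{\Lambda(T'):T'\in W,\ T'\ge T\}
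\]
are nonempty and separable, and the first lies below the second. Let $\Lambda(T)$ be a function lying between them. The resulting map on $W+\R T$ is positive.

In the end $\Lambda(T)(y)=\tr(TQ(y))$ for a continuous function $Q:X\to V$ with positive values. Since $Q(y)-Q_y$ is orthogonal to $V_0$, the matrix $Q(y)$ also satisfies \eqref{sums}. Let $W_0,\ldots,W_d$ be the block columns of $Q^{1/2}$. Then $q=\sum_jW_jz^j$ is a column of length $d+1$ with $q^\sharp q=p$.
\end{proof}

\begin{rem}\label{rem:smooth}
Take $X=\T$, and let $a$ and $b$ be smooth nonnegative functions whose cozero sets are two adjacent disjoint open arcs. Then \eqref{twobytwo} has smooth coefficients, but it is not a sum of squares with continuous coefficients. This cannot happen when the coefficients are themselves trigonometric polynomials: Dritschel, Klep, McCullough and Vol\v{c}i\v{c} prove that every nonnegative matrix trigonometric polynomial in two variables is a sum of squares (\cite[Corollary 4.1]{dkmv}).
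\end{rem}

\end{document}
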